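\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf A short proof of the mean-field avalanche size exponent
for sandpiles on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\'arai, Ruszel and Saada proved that on a supercritical Galton-Watson tree
a sandpile avalanche consists of more than $t$ topplings with probability of
order $t^{-1/2}$. We give a short proof of their quenched and annealed bounds,
under the same hypotheses. The upper and lower bounds on waves both come from
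one exact identity, obtained by changing the parameters of a percolation process.
The passage from waves to avalanches rests on a deterministic telescoping sum.

\noindent
\textbf{Subject classification:} 60K35, 82C20
\end{abstract}

\section{Introduction and results}

The Abelian sandpile \cite{BTW88,D90} is a standard example of self-organized
criticality; see \cite{J18} for a survey. On a finite connected graph with a
sink $s$, each vertex $v\ne s$ holds a number of grains, its \emph{height}.
If the height is at least $\deg(v)$, then $v$ is \emph{unstable} and may
\emph{topple}, passing one grain along each of its edges. Grains that reach $s$
disappear. Adding a grain to a stable configuration sets off an \emph{avalanche}
of topplings, whose order affects neither their number nor the outcome.
Repeated additions at uniformly chosen vertices define a Markov chain, whose
stationary law is uniform on the recurrent configurations.

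The mean-field tail $t^{-1/2}$ for the number of topplings was found on regular
trees by Dhar and Majumdar \cite{DM90} and on complete graphs by Janowsky and
Laberge \cite{JL93}. Hutchcroft \cite{H20} proved it for many graphs of bounded
degree, including $\mathbb{Z}^d$ for $d\ge5$. For recent work on other graphs, see
\cite{CCC26,LLS26}. J\'arai, Ruszel and Saada \cite{JRS20} treated Galton-Watson
trees, whose degrees may be unbounded. We give a simpler proof of their results.

Let $\T$ be a Galton-Watson tree with root $o$ and offspring distribution
$\bp=\{p_k\}_{k\ge0}$, where $1<\sum_k kp_k\le\infty$. Write $\Prob$ and $\E$ for
its law and expectation, and $F$ for the event that $\T$ is infinite. Let
$\nu_\T$ be the sandpile measure on $\T$, and let $S$ be the number of topplings
caused by adding a grain at $o$.

\begin{theorem}[{\cite[Theorem 1]{JRS20}}]
\label{thm:quenched}
There is $C=C(\bp)$ such that, almost surely on $F$,
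\[
 \nu_\T[S>t]\le C\,t^{-1/2}\qquad\text{for all $t$ large enough depending on $\T$.}
\]
If $\bp$ has an exponential moment, then almost surely on $F$ there is
$c_0=c_0(\T)>0$ such that
\[
 \nu_\T[S>t]\ge c_0\,t^{-1/2}\qquad\text{for all $t\ge1$.}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{JRS20}}]
\label{thm:annealed}
There is $C=C(\bp)$ such that $\E\big[\nu_\T[S>t]\,\big|\,F\big]\le C\,t^{-1/2}$
for all $t\ge1$. If $\bp$ has an exponential moment, there is also $c=c(\bp)>0$
such that $\E\big[\nu_\T[S>t]\,\big|\,F\big]\ge c\,t^{-1/2}$ for all $t\ge1$.
\end{theorem}

The proof gives a little more: for $t$ large enough depending on $\T$, the quenched
lower bound also holds with a constant that depends only on $\bp$.

From \cite{JRS20} we keep the plan of studying waves first and of comparing the
size of a wave with the conductances on its boundary. The three main steps are
carried out differently.
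\begin{itemize}
\item An exact identity (Proposition \ref{prop:identity}) replaces the
stopping-time analysis of Morris's conductance martingale \cite{M03}. It can be
viewed as an exponential form of that martingale, and it is proved by comparing
the law of a percolation cluster under two sets of parameters, a classical
device (see for example \cite{N86}).
\item One generating function (Lemma \ref{lem:gf}) gives all the geometric
information needed about $\T$. It replaces the anchored expansion theorem of Chen
and Peres \cite{CP04}, the isoperimetric bound on resistances, and the
enumeration of plane trees.
\item The sizes of successive waves are summed deterministically
(Lemma \ref{lem:sum}). We therefore need no estimate on the number of waves, no
backbone decomposition of $\T$, and no tail bound on its resistance.
\end{itemize}
Beyond basic facts on sandpiles and electrical networks, we quote three classical
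results, all of which are also used in \cite{JRS20}: the bijection between waves
and forests, Wilson's algorithm, and the transience of $\T$.

Section \ref{sec:prelim} sets up the notation and proves the identity. Sections
\ref{sec:upper} and \ref{sec:lower} bound the waves from above and below. Theorem
\ref{thm:quenched} is proved in Section \ref{sec:avalanches}, and Theorem
\ref{thm:annealed} in Section \ref{sec:annealed}.

\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Subtrees of the Galton-Watson tree}

Let $f(z)=\sum_k p_kz^k\in[0,\infty]$ for $z\ge0$. For a vertex $v$, let
$\deg^+(v)$ be its number of children and $\T(v)$ the subtree formed by $v$ and its
descendants. A \emph{rooted set} is a finite connected set of vertices containing
$o$; the letter $A$ always denotes such a set. Its boundary $\partial A$ consists of
the vertices outside $A$ whose parent is in $A$. We call $A$ \emph{full} if $\T(w)$
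is infinite for every $w\in\partial A$.

Let $\cC(v)$ be the effective conductance from $v$ to infinity in $\T(v)$, and put
$\beta(v)=\cC(v)/(1+\cC(v))$. By Lyons \cite{L90}, $\T$ is almost surely transient
on $F$, that is,
\begin{equation}
\label{e:transient}
 \cC(o)>0\quad\text{almost surely on $F$.}
\end{equation}
(If the mean is infinite, truncating the offspring shows that
$\Prob[\cC(o)=0]<1$. This probability is a fixed point of $f$, so it equals the
extinction probability.)

\begin{lemma}
\label{lem:gf}
Let $g\ge0$ be a measurable function of a rooted tree, and let $\gamma=\E\,g(\T)$.
If $x,y>0$ satisfy $x\,f(y+\gamma)\le y$, then
\[
 Z:=\sum_A x^{|A|}\prod_{w\in\partial A}g(\T(w))
 \qquad\text{satisfies}\qquad \E Z\le y .
\]
\end{lemma}

\begin{proof}
Let $Z_k$ be the sum over the sets $A$ whose vertices all have depth less than $k$.
Then $Z_0=0$ and
\[
 Z_{k+1}(\T)=x\prod_{w\text{ child of }o}\big(g(\T(w))+Z_k(\T(w))\big),
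\]
so $\E Z_{k+1}=x\,f(\gamma+\E Z_k)$. By induction $\E Z_k\le y$ for all $k$, and
$Z_k\uparrow Z$.
\end{proof}

\subsection{The sandpile and its waves}

Suppose that $F$ occurs. For $n\ge1$, let $H_n$ be what remains of $\T$ after
deleting the infinite subtrees $\T(w)$ with $w$ at depth $n$. These rooted sets
increase to $\T$, and $H_n$ contains every vertex of depth less than $n$. Identify
all vertices outside $H_n$ to a sink $s$, and let $\nu_n$ be the stationary law of
the sandpile on the resulting graph. The measure $\nu_\T$ is the weak limit of
$\nu_n$. (See \cite[Section 2.1]{JRS20} for its existence; our bounds apply to any
subsequential limit.) The $k$-th toppling of an avalanche occurs at depth less than
$k$, so $\{S>t\}$ is determined by the heights at depth at most $t$. Hence
\begin{equation}
\label{e:limit}
 \nu_\T[S>t]=\lim_{n\to\infty}\nu_n[S>t].
\end{equation}
From now on we work in $H=H_n$. No constant will depend on $n$.

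If the added grain makes $o$ unstable, topple $o$ once and then topple the other
vertices for as long as possible. No vertex topples twice in this process, and the
set of toppled vertices is the first \emph{wave} $W^1$. Repeating this until $o$ is
stable gives waves $W^1,\dots,W^N$, and $S=\sum_i|W^i|$. During a wave, a vertex
$v\neq o$ can topple only after its parent, so every wave is a rooted set. The
following observation is essentially \cite[Lemma 1]{JRS20}.

\begin{lemma}
\label{lem:nested}
For $1\le i<N$ we have $1\le|\partial W^{i+1}|\le|W^i|-|W^{i+1}|$.
\end{lemma}

\begin{proof}
Let $v\in W^i\cap W^{i+1}$. Then $v$ has the same height at the start of both waves.
This height is $\deg(o)$ if $v=o$. Otherwise it is $\deg(v)-1$, because $v$ is
stable and topples after receiving a single grain, from its parent. So during the
$i$-th wave $v$ regains all the grains it loses, which means that all its children
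belong to $W^i$. Starting at $o$ and moving down through $W^{i+1}$, we obtain
$W^{i+1}\cup\partial W^{i+1}\subset W^i$. Finally, $\partial W^{i+1}\ne\emptyset$
since $\T$ is infinite.
\end{proof}

In particular, the waves of an avalanche are distinct. For $A\subset H$ we define
\[
 \mu(A)=\nu_n[\text{$A$ is one of the waves}].
\]
Thus $\mu[|A|>t]:=\sum_{|A|>t}\mu(A)$ is the expected number of waves of size
greater than $t$.

\subsection{Electrical networks and an exact identity}

For $v\in H$, let $\kappa_v$ be the effective conductance in $\T(v)$ from $v$ to
$\partial H\cap\T(v)$, and put $b_v=\kappa_v/(1+\kappa_v)$. For $w\in\partial H$, put
$\kappa_w=\infty$ and $b_w=1$. The series and parallel laws and Rayleigh
monotonicity give
\begin{equation}
\label{e:series}
 \kappa_v=\sum_{w\text{ child of }v}b_w,\qquad
 \cC(v)\le\kappa_v\le\deg^+(v)\qquad(v\in H).
\end{equation}
In particular $b_v\ge\beta(v)$ on $H\cup\partial H$. Note also that $\kappa_o>0$, and
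that $b_v=0$ if $\T(v)$ is finite.

By a \emph{two-forest} we mean a spanning forest of our finite graph with two
components, one containing $o$ and the other $s$. Recurrent configurations are in
bijection with spanning trees \cite{MD92}. Ivashkevich, Ktitarev and Priezzhev
\cite{IKP94} gave a bijection from the pairs $(\eta,i)$, with $\eta$ recurrent and
$1\le i\le N(\eta)$, to the two-forests, under which $W^i(\eta)$ is the vertex set of
the component of $o$; see also \cite[Section 7]{JR08}. On a tree this component is a
percolation cluster, as is well known (compare \cite[Section 11]{BLPS01} and
\cite[Lemma 4]{JRS20}).

\begin{lemma}
\label{lem:perc}
For every rooted set $A\subset H$,
\[
 \kappa_o\,\mu(A)=\prod_{v\in A\setminus\{o\}}(1-b_v)\prod_{w\in\partial A}b_w .
\]
In particular, $\mu$ has total mass $1/\kappa_o$, and every wave of a recurrent
configuration is full.
\end{lemma}

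\begin{proof}
The number of two-forests divided by the number of spanning trees is the effective
resistance $1/\kappa_o$ \cite[Chapter 4]{LP16}. By the two bijections, $\kappa_o\mu$ is
therefore the law of the component of $o$ in a uniform two-forest. Wilson's algorithm
\cite{W96} samples this forest by starting from $\{o,s\}$ and successively attaching
loop-erased random walks, whose starting points may be chosen adaptively. For as long
as possible, start the next walk at an unattached child $w\in H$ of a vertex $v$ that
is already joined to $o$. The paths attached so far avoid $\T(w)$, and the walk
reaches $v$ before $s$ with probability $1/(1+\kappa_w)=1-b_w$. In that case only the
edge $wv$ is attached. Otherwise $w$ is joined to $s$, and the component of $o$
avoids $\T(w)$.
\end{proof}

\begin{proposition}
\label{prop:identity}
For $0<\lambda\le1$ there are numbers $h_w$, $w\in H\cup\partial H$, with
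$\lambda^2b_w^2/4\le h_w\le\lambda^2\kappa_w$, such that, writing
$h(\partial A)=\sum_{w\in\partial A}h_w$,
\begin{equation}
\label{e:identity}
 \sum_A\mu(A)\big(1-e^{-h(\partial A)}\big)=\frac{1-e^{-\lambda\kappa_o}}{\kappa_o}.
\end{equation}
\end{proposition}

\begin{proof}
Keep the edge from each $v\in H\setminus\{o\}$ to its parent independently with
probability $q_v=(1-b_v)e^{-\lambda\kappa_vb_v}$, and put $q_w=0$ for
$w\in\partial H$. We have $1-q_w=b_w(1+z_w)$, where
\[
 z_w=\frac{1-e^{-\lambda\kappa_wb_w}}{\kappa_w}\quad\text{if $0<\kappa_w<\infty$},
 \qquad z_w=0\quad\text{otherwise.}
\]
Define $h_w=\lambda b_w-\log(1+z_w)$. Since $\kappa_vb_v=\kappa_v-b_v$, summing the
equality in \eqref{e:series} over $v\in A$ gives
\[
 \sum_{v\in A\setminus\{o\}}\kappa_vb_v=\sum_{w\in\partial A}b_w-\kappa_o .
\]
By this and Lemma \ref{lem:perc}, the cluster of $o$ equals $A$ with probability
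\[
 \prod_{v\in A\setminus\{o\}}q_v\prod_{w\in\partial A}(1-q_w)
 =\kappa_o\,\mu(A)\,e^{\lambda\kappa_o}\,e^{-h(\partial A)} .
\]
These probabilities sum to $1$, and $\mu$ has mass $1/\kappa_o$. This proves
\eqref{e:identity}.

To bound $h=h_w$, drop the index $w$. As $0\le z\le\lambda b\le1$, we have
$h\ge\lambda b-\log(1+\lambda b)\ge\lambda^2b^2/4$. For the upper bound we may assume
$\kappa<\infty$. Then $z\ge\lambda b-\lambda^2\kappa b^2/2$, and so
\[
 h\le\lambda b-z+z^2/2\le\lambda^2b^2(\kappa+1)/2\le\lambda^2\kappa. \qedhere
\]
\end{proof}

\section{Upper bound on waves}
\label{sec:upper}

\begin{theorem}
\label{thm:wave-ub}
There are $C_1=C_1(\bp)\ge1$ and $L=L(\T)\ge1$ with $\E L<\infty$ such that, on $F$,
\[
 \mu[|A|>t]\le C_1\,t^{-1/2}\qquad\text{for all $t\ge L$ and all $n$.}
\]
\end{theorem}

The variable $L$ comes from the following weighted form of anchored expansion
(compare \cite[Corollary 1.3]{CP04} and \cite[Proposition 1]{JRS20}).

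\begin{proposition}
\label{prop:expansion}
There are $\delta=\delta(\bp)>0$ and $L=L(\T)\ge1$ with $\E L<\infty$ such that every
full rooted set $A$ with $|A|>L$ satisfies
$\sum_{w\in\partial A}\beta(w)^2\ge\delta|A|$.
\end{proposition}

\begin{proof}
By supercriticality there is $y\in(0,1)$ with $f(y)<y$. Take
$g(\T)=\mathbf{1}_F\,e^{-\theta\beta(o)^2}$. By \eqref{e:transient},
$\gamma=\E\,g(\T)\to0$ as $\theta\to\infty$. Fix $\theta>0$ so large that
$x:=y/f(y+\gamma)>1$, and let $Z$ be as in Lemma \ref{lem:gf}. Put
$\delta=(\log x)/(2\theta)$ and $L=1+2Z/\log x$, so that $\E L<\infty$. If $A$ is full
and violates the inequality, then its term in $Z$ is at least
$x^{|A|}e^{-\theta\delta|A|}=x^{|A|/2}\ge\frac12|A|\log x$. Hence $|A|\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave-ub}]
Take $\lambda=t^{-1/2}$ in Proposition \ref{prop:identity}. If $\mu(A)>0$ and $|A|>t$,
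then $A$ is full, and $b_w\ge\beta(w)$ gives
$h(\partial A)\ge\lambda^2\delta|A|/4\ge\delta/4$. The right side of
\eqref{e:identity} is at most $\lambda$. Therefore
$(1-e^{-\delta/4})\,\mu[|A|>t]\le t^{-1/2}$.
\end{proof}

\section{Lower bound on waves}
\label{sec:lower}

In this section $\bp$ has an exponential moment, that is, $f(z)<\infty$ for some $z>1$.

\begin{theorem}
\label{thm:wave-lb}
There are $c_1=c_1(\bp)>0$ and $t_1=t_1(\T)$, almost surely finite on $F$, such that
on $F$,
\[
 \mu[|A|>t]\ge c_1\,t^{-1/2}\qquad\text{for all $t\ge t_1$ and all $n>t$.}
\]
\end{theorem}

The moment assumption enters only through the next bound (compare
\cite[Proposition 2]{JRS20}).

\begin{proposition}
\label{prop:degrees}
There are $K=K(\bp)\ge1$ and an almost surely finite $L'=L'(\T)\ge0$ such that every
rooted set $A$ satisfies $\sum_{w\in\partial A}\deg^+(w)\le K|A|+L'$.
\end{proposition}

\begin{proof}
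Take $g(\T)=e^{\eps\deg^+(o)}$ and $y=\eps$. Then $y+\gamma=\eps+f(e^\eps)\to1$ as
$\eps\downarrow0$, so we can fix $\eps>0$ with $x:=y/f(y+\gamma)>0$. By Lemma
\ref{lem:gf}, $Z$ is almost surely finite. The term of $A$ in $Z$ is at most
$Z\le e^Z$, and taking logarithms gives
$\eps\sum_{w\in\partial A}\deg^+(w)\le|A|\log(1/x)+Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave-lb}]
If $|A|\le t<n$, then $\partial A\subset H$. By \eqref{e:series} and Propositions
\ref{prop:identity} and \ref{prop:degrees}, such a set has
$h(\partial A)\le\lambda^2(K|A|+L')$. So \eqref{e:identity} gives, for $0<\lambda\le1$,
\[
 \lambda-\tfrac12\lambda^2\kappa_o
 \le\mu[|A|>t]+\lambda^2\sum_{|A|\le t}(K|A|+L')\,\mu(A).
\]
Since $\mu$ has mass $1/\kappa_o$, Theorem \ref{thm:wave-ub} yields
\[
 \sum_{|A|\le t}|A|\,\mu(A)\le\int_0^t\mu[|A|>r]\,dr\le L/\kappa_o+2C_1t^{1/2}.
\]
Using $\cC(o)\le\kappa_o\le\deg^+(o)$, we obtain
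\[
 \mu[|A|>t]\ge\lambda-\lambda^2\big(2KC_1t^{1/2}+Y\big),\qquad
 Y:=\frac{\deg^+(o)}{2}+\frac{KL+L'}{\cC(o)} .
\]
By \eqref{e:transient}, $Y$ is almost surely finite on $F$. For
$t\ge t_1:=\max\{1,Y^2\}$ the bracket is at most $3KC_1t^{1/2}$. The choice
$\lambda=(6KC_1t^{1/2})^{-1}$ now gives $\mu[|A|>t]\ge\lambda/2$.
\end{proof}

\section{From waves to avalanches}
\label{sec:avalanches}

Let $\delta$ and $L$ be as in Proposition \ref{prop:expansion}, and put $B=2+1/\delta$.
Both halves of Theorem \ref{thm:quenched} use the following lemma.

\begin{lemma}
\label{lem:sum}
Let $u\ge L^2$. For every recurrent configuration, the waves of size at most $u$ have
total size at most $Bu$.
\end{lemma}

\begin{proof}
Let $W^j$ be the first wave of size at most $u$, if there is one. Suppose that $i>j$
and $|W^i|>L$. Since $W^i$ is full and $\beta\le1$, Proposition \ref{prop:expansion}
and Lemma \ref{lem:nested} give
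\[
 \delta|W^i|\le|\partial W^i|\le|W^{i-1}|-|W^i| .
\]
The right side telescopes, so these waves have total size at most $u/\delta$. The
waves of size at most $L$ have distinct sizes by Lemma \ref{lem:nested}, so they
contribute at most $L^2\le u$. Finally, $W^j$ contributes at most $u$.
\end{proof}

\subsection{Quenched lower bound on avalanche size}

Assume that $\bp$ has an exponential moment. Put $M=(2C_1/c_1)^2$ and
$t_0=\max\{t_1,L^2\}$, and let $n>t\ge t_0$. By Theorems \ref{thm:wave-ub} and
\ref{thm:wave-lb}, the expected number of waves with size in $(t,Mt]$ is
\[
 \mu[|A|>t]-\mu[|A|>Mt]\ge\tfrac12c_1\,t^{-1/2}.
\]
The number of such waves is zero unless $S>t$, and it never exceeds $BM$, by Lemma
\ref{lem:sum} with $u=Mt$. Hence $BM\,\nu_n[S>t]\ge\frac12c_1t^{-1/2}$. By
\eqref{e:limit},
\[
 \nu_\T[S>t]\ge\frac{c_1}{2BM}\,t^{-1/2}\qquad\text{for $t\ge t_0$.}
\]
Since $\nu_\T[S>t]$ is non-increasing in $t$, the lower bound of Theorem
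\ref{thm:quenched} holds for all $t\ge1$ with $c_0=c_1/(2BMt_0^{1/2})$.

\subsection{Quenched upper bound on avalanche size}

Here no moment assumption is made. Let $t\ge BL^2$. If $S>t$, then by Lemma
\ref{lem:sum} some wave has size greater than $t/B$. Hence
$\nu_n[S>t]\le\mu[|A|>t/B]$, and Theorem \ref{thm:wave-ub} and \eqref{e:limit} give
\begin{equation}
\label{e:av-ub}
 \nu_\T[S>t]\le C_1B^{1/2}\,t^{-1/2}\qquad\text{for $t\ge BL^2$.}
\end{equation}
The constant $C_1B^{1/2}$ depends only on $\bp$. This completes the proof of Theorem
\ref{thm:quenched}. \qed

\section{Annealed bounds}
\label{sec:annealed}

\begin{proof}[Proof of Theorem \ref{thm:annealed}]
The lower bound holds with $c=\E[c_0\,|\,F]>0$. For the upper bound, \eqref{e:av-ub}
and Markov's inequality give
\[
 \E\big[\nu_\T[S>t]\,\big|\,F\big]
 \le C_1B^{1/2}t^{-1/2}+\Prob\big[L>(t/B)^{1/2}\,\big|\,F\big]
 \le B^{1/2}\Big(C_1+\frac{\E L}{\Prob[F]}\Big)\,t^{-1/2}. \qedhere
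\]
\end{proof}

\end{document}
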